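\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\SP}{\Sigma\Pi}
\newcommand{\lv}{\trianglelefteq}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\cotup}[1]{\{#1\}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\query}{\mathord{?}}
\newcommand{\ff}{\mathsf{ff}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\ALOG}{\textsc{Alogtime}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}~}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}~}

\title{The word problem for $\SP$-categories in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  The known procedures for deciding whether cut-free terms
  $s,t : X \to A$ denote the same arrow of a free category with finite
  sums and products, units included, have time bounds of order at least
  $|X|\cdot|A|$. This can be quadratic in the size of the input.

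  We attach to each cut-free term a complete invariant, its skeleton,
  which is no larger than the term and can be computed in linear time.
  Equality is therefore decidable in time $O(|s|+|t|+|X|+|A|)$, over any
  base category, given a test for the equality of generators. Over a
  discrete base the problem is complete for \ALOG{} (uniform
  $\mathrm{NC}^1$).

  For terms with cuts, of total size $n$, we obtain the bound
  $O(n\cdot\min(|X|,|A|))$. Quadratic time is unavoidable when the base
  category is a black box. Even with no generators, a near-linear
  procedure would detect triangles in sparse graphs in near-linear time.

  \vskip 2pt
  {\bf Keywords.} $\SP$-categories, additive linear logic, units, word
  problem, proof nets, linear time.
\end{abstract}

\section*{Introduction}

This paper gives a linear-time test for the equality of cut-free terms in
a free $\SP$-category, that is, in the category $\SP(\A)$ obtained by
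freely adding finite sums and finite products to a category $\A$. The
initial object $0$ and the terminal object $1$ are part of the structure,
and they are the source of all the difficulty.

These categories are the discrete case of Joyal's free bicompletions
\cite{joyal}. Cockett and Seely \cite{CS01} presented their arrows as
cut-free proofs modulo permuting conversions, which shows that equality is
decidable. Cockett and Santocanale \cite{CS09} found the first polynomial
procedure. For $s,t : X \to A$ in $\SP(\emptyset)$ it takes time
$O((\mathsf{hgt}(X)+\mathsf{hgt}(A))\cdot|X|\cdot|A|)$. Heijltjes
\cite{H11,Hthesis} then represented arrows canonically by \emph{saturated}
proof nets. Saturation takes time $O(|X|\cdot|A|)$, which is the best bound
we know of. Heijltjes and Hughes \cite{HH15} obtained the same bound for
proof search and for the correctness of nets with units.

The product $|X|\cdot|A|$ bounds the size of the largest cut-free terms,
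but a given term may be far smaller. Saturation cannot take advantage of
this. The arrow $0+\dots+0 \to 1\times\dots\times 1$ has a term of linear
size, while its saturated net joins every leaf on the left to every leaf on
the right. Our canonical form, the \emph{skeleton}, has at most one entry
for each leaf of the term. We prove that it is a complete invariant
(Theorem~\ref{thm:skeleton}) and that it decides equality in time
\[
  O(|s|+|t|+|X|+|A|)
\]
(Theorem~\ref{thm:linear}). The skeleton is defined without any iteration,
and this also gives the exact parallel complexity of the problem: over a
discrete base it is \ALOG-complete (Theorem~\ref{thm:alog}). For
comparison, proof equivalence is complete for logarithmic space in
multiplicative-additive linear logic without units \cite{bagnol}, and for
polynomial space in multiplicative linear logic with units \cite{HH16}.

Several ingredients come from earlier work. Without units, an arrow is
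determined by its set of axiom links \cite{HJ99,HvG03}. The reading of the
unit equations as moves on links is that of \cite{H11}. Points, copoints
and disconnects, the tests for factoring through an injection, and the idea
of a bouncer are from \cite{CS09}; our Lemmas~\ref{lem:unmarked},
\ref{lem:factor} and~\ref{lem:bounce} are versions of results of that
paper, proved here in terms of links. The skeleton and the algorithm that
computes it are new, as far as we know.

The skeleton has a reading in the process interpretation of \cite{CS09},
where a term communicates along two channels. A process that can dispose of
its left channel may be able to change a message sent on the right and yet
remain the same process. What prevents this is a dependence, somewhere in
the process, of a choice on one channel upon the input from the other. The
skeleton records the messages that are held in place by such a dependence,
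and how far the information they depend on extends.

It is natural to ask for linear time for all terms, cuts included. We give
a quadratic procedure and show that, over a black-box base category, it
cannot be improved. For $\SP(\emptyset)$ we do not determine the exponent.
We show only that the problem with cuts is at least as hard as triangle
detection in sparse graphs.

Section~\ref{sec:terms} recalls the presentation of $\SP(\A)$, which is the
only result about these categories that we assume.
Section~\ref{sec:links} defines the skeleton. Section~\ref{sec:geometry}
shows that it is invariant and that it detects factorizations.
Section~\ref{sec:bouncing} proves that it is complete.
Section~\ref{sec:dp} gives the decision procedure, and
Section~\ref{sec:cuts} treats terms with cuts.

\section{The presentation of free $\SP$-categories}
\label{sec:terms}

\subsection{Types and terms}

The objects of $\SP(\A)$ are the types
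$T ::= \eta(x) \mid 0 \mid 1 \mid T+T \mid T\times T$, with $x$ an object
of $\A$. The \emph{cut-free terms} are built from the generators
$\eta(k) : \eta(x)\to\eta(y)$, for $k : x\to y$ in $\A$, and from
$\bang : X\to 1$ and $\query : 0\to A$, by four rules:
\[
  \begin{array}{c@{\qquad}c}
    \dfrac{f : X_i\to A}{\pi_i(f) : X_0\times X_1\to A} &
    \dfrac{f_0 : X\to A_0 \quad f_1 : X\to A_1}
          {\tup{f_0,f_1} : X\to A_0\times A_1}\\[14pt]
    \dfrac{f_0 : X_0\to A \quad f_1 : X_1\to A}
          {\cotup{f_0,f_1} : X_0+X_1\to A} &
    \dfrac{f : X\to A_j}{\sigma_j(f) : X\to A_0+A_1}
  \end{array}
\]
We call these a projection, a tuple, a cotuple and an injection. General
terms may also contain identities and cuts $f;g$, written in diagrammatic
order. Until Section~\ref{sec:cuts}, ``term'' means cut-free term. The size
$|\cdot|$ of a type or a term is the number of nodes of its syntax tree. We
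write $s\equiv t$ when $s$ and $t$ denote the same arrow.

\begin{proposition}[\cite{CS01}; see also {\cite[Section 1]{CS09}}]
  \label{prop:presentation}
  Every arrow of $\SP(\A)$ is denoted by a cut-free term. On cut-free
  terms, $\equiv$ is the congruence generated by the equations
  \begin{gather}
    \begin{gathered}
      \pi_i\tup{f,g}=\tup{\pi_i f,\pi_i g},\qquad
      \sigma_j\cotup{f,g}=\cotup{\sigma_j f,\sigma_j g},\qquad
      \pi_i\sigma_j f=\sigma_j\pi_i f,\\
      \cotup{\tup{f,g},\tup{f',g'}}=\tup{\cotup{f,f'},\cotup{g,g'}},
    \end{gathered}\label{eq:perm}\\
    \pi_i(\bang)=\bang,\qquad \cotup{\bang,\bang}=\bang,\label{eq:bang}\\
    \sigma_j(\query)=\query,\qquad \tup{\query,\query}=\query,
    \label{eq:query}\\
    \bang=\query : 0\to 1.\label{eq:both}
  \end{gather}
\end{proposition}

The presentation is self-dual. Duality exchanges domain with codomain, sums
with products and $0$ with $1$. Every definition and lemma below is to be
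taken together with its dual.

\subsection{Points and copoints}

A \emph{point} of $A$ is an arrow $1\to A$, and a \emph{copoint} of $X$ is
an arrow $X\to 0$. A type that has one is \emph{pointed}, respectively
\emph{copointed}. Inspection of the cut-free terms shows that $0$ is
copointed, that $1$ and $\eta(x)$ are not, that a sum is copointed iff both
summands are, and that a product is copointed iff some factor is.

An arrow is \emph{pointed} if it has the form $\bang;p$ for a point $p$,
and \emph{copointed} if it has the form $c;\query$ for a copoint $c$. In
either case it is \emph{indefinite}. If $X$ has a copoint $c$, then every
pointed arrow $X\to A$ equals $c;\query$, because $\bang\equiv c;\query$ as
arrows $X\to 1$. This gives the following facts from \cite{CS09}.

\begin{lemma}
  \label{lem:indefinite}
  An indefinite arrow $X\to A$ is copointed if $X$ is copointed, and is
  pointed otherwise. If $X$ is copointed and $A$ is pointed, there is
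  exactly one indefinite arrow $X\to A$, the \emph{disconnect}.
\end{lemma}

A term $p : 1\to A$ consists of tuples, injections and $\bang$. The same
expression read with domain $X$ is a term $p_X$, which denotes $\bang;p$.

\section{An account of links}
\label{sec:links}

Fix a term $s : X\to A$, and regard $X$ and $A$ as trees with the root at
the top. We write $x\le z$ if $x$ belongs to the subtree with root $z$, and
$x\vee x'$ for the \emph{join}, or least common ancestor. A node counts
among its own ancestors, and we identify it with the type of which it is
the root.

A \emph{position} is a pair $(x,a)$ of a node of $X$ and a node of $A$.
Positions are ordered componentwise. Every subterm occurrence of $s$ has a
position, given by its domain and codomain, and positions decrease strictly
along each branch. The leaves of $s$, with their positions, are its
\emph{links}. They are of three kinds: generator links; $\bang$-links
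$(x,m)$, where $m$ is a leaf $1$; and $\query$-links $(\ell,a)$, where
$\ell$ is a leaf $0$.

Two disjoint subterms, at $(x,a)$ and $(x',a')$, \emph{part} at the
smallest subterm containing both. If that subterm is a cotuple, then $x$
and $x'$ are incomparable and $x\vee x'$ is a sum. If it is a tuple, then
$a$ and $a'$ are incomparable and $a\vee a'$ is a product. We use two
consequences.
\begin{enumerate}
\item[(S1)] A subterm whose position is below that of a subterm $v$ lies
  inside $v$.
\item[(S2)] Two links whose codomains lie in different summands of a sum
  have incomparable domains.
\end{enumerate}
By (S1), distinct subterms have distinct positions, so that
$|s|\le|X|\cdot|A|$.

Call a node of $X$ \emph{live} if it is not copointed, and a node of $A$
\emph{live} if it is not pointed. A \emph{zone} is a connected component of
live nodes in either tree. We write $x\lv z$ if $x\le z$ and the two nodes
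lie in one zone. In $X$, both factors of a live product are live, and a sum
is live iff one of its summands is.

\begin{definition}
  \label{def:main}
  Let $s : X\to A$ be a term.
  \begin{enumerate}
  \item Two $\bang$-links $(x,m)$ and $(x',m')$ \emph{clash} if $x$ and
    $x'$ lie in one zone and $m\vee m'$ is a sum. Clashes of
    $\query$-links are dual.
  \item A position is \emph{marked} if a generator link, or both links of
    a clash of either kind, lie below it.
  \item A node $z$ of $X$ \emph{holds} a node $b$ of $A$ if $(z,b)$ is
    marked, or if there is a $\bang$-link $(x,m)$ with $x\lv z$ and
    $m\le b$.
  \item A node $z$ of $X$ \emph{splits} a sum $a$ of $A$ if some $z'\le z$
    holds both summands of $a$.
  \item The \emph{reach} $\bar x$ of a $\bang$-link $(x,m)$ is the highest
    ancestor of $x$ that splits no sum above $m$.
  \end{enumerate}
  Dually, nodes of $A$ hold nodes of $X$ and split products of $X$, and
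  each $\query$-link $(\ell,a)$ has a reach $\bar a$. The \emph{skeleton}
  of $s$ consists of the set $G(s)$ of its generator links, with their
  labels, and of the two sets
  \begin{align*}
    P(s) &= \{\,(\bar x,m) \mid (x,m)\text{ is a $\bang$-link and }
            x\lv\bar x\,\},\\
    C(s) &= \{\,(\ell,\bar a) \mid (\ell,a)\text{ is a $\query$-link and }
            a\lv\bar a\,\}.
  \end{align*}
\end{definition}

If $z$ holds $b$, then some link lies below $(z,b)$. So, by (S2), the
domain of a $\bang$-link $(x,m)$ splits no sum above $m$, and the reach is
well defined. Marking and holding are \emph{local}: at $(z,b)$ they depend
only on the subtrees $z$ and $b$ and on the links below $(z,b)$. In
particular, they have the same meaning in a subterm as in the whole term.
Note also that two clashing $\query$-links part at a tuple, since the join
of their domains is a product.

\begin{theorem}
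  \label{thm:skeleton}
  Two cut-free terms $X\to A$ denote the same arrow of $\SP(\A)$ if and
  only if they have the same skeleton.
\end{theorem}

The proof occupies the next two sections.

\begin{example}
  \label{ex:kappa}
  Let $2=1+1$, with points $\ff=\sigma_0(\bang)$ and
  $\true=\sigma_1(\bang)$. Put $K=(1+(2\times 0))\times 0$. For points
  $d,e$ of $2$, consider
  \[
    \kappa(d,e)=
    \pi_0\cotup{\sigma_0(d),\ \pi_0\cotup{\sigma_1(\ff),\sigma_1(e)}}
    : K\to 2+2 .
  \]
  There are three $\bang$-links, and the first lies in a different zone
  from the other two. If $e=\ff$, nothing is marked and nothing splits. All
  three links reach the root, which is not live, so the skeleton is empty
  whatever $d$ is. If $e=\true$, the last two links clash. The node
  $1+(2\times 0)$ then holds both summands of $2+2$, so the first link is
  an entry of $P$ and the skeleton records $d$. Hence
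  $\kappa(d,e)\not\equiv\kappa(\ff,e)$ iff $d=e=\true$.
\end{example}

\begin{lemma}
  \label{lem:live}
  A subterm at $(w,b)$, with $w$ live, contains a generator link or a
  $\bang$-link $(x,m)$ with $x\lv w$. In particular $w$ holds $b$.
\end{lemma}
\begin{proof}
  Follow a branch, choosing a live summand at each cotuple. The domain
  stays live, so the branch does not end in $\query$. \qed
\end{proof}

\section{The geometry of links: invariance and factorization}
\label{sec:geometry}

We first show that the equations do not disturb Definition~\ref{def:main}.

\begin{proposition}
  \label{prop:invariance}
  If $s\equiv s'$, then $s$ and $s'$ have the same marked positions, the
  same splitting relations and the same skeleton.
\end{proposition}
\begin{proof}
  It suffices to consider one use of an equation inside a term. The
  equations \eqref{eq:perm} do not change the set of links. Equation
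  \eqref{eq:both} changes the kind of a link neither of whose ends is live,
  and such a link plays no part in Definition~\ref{def:main}. By duality
  we are left with \eqref{eq:bang}.

  Here $s$ has a $\bang$-link $(p,m)$. In $s'$ it is replaced by one link
  $(p_i,m)$ if $p=p_0\times p_1$, or by two links $(p_0,m)$ and $(p_1,m)$
  if $p=p_0+p_1$. Call all these links \emph{affected}; the other links are
  common to $s$ and $s'$. For every $z\ge p$,
  \begin{equation}
    \label{eq:star}
    p\lv z \quad\text{iff}\quad
    p_i\lv z\text{ for some affected link $(p_i,m)$ of $s'$}.
  \end{equation}

  Suppose that, in either term, an affected link clashes with $(x',m')$.
  Then $m'\ne m$, so $(x',m')$ is a common link, and $x'$ is incomparable
  with $p$ by (S2). The join of the two domains is thus $z=p\vee x'>p$. By
  \eqref{eq:star}, the other term has a clash with the same joins $z$ and
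  $m\vee m'$. Hence the marked positions agree.

  Suppose that, in either term, $z$ holds both summands of $a$, and holds
  one of them through an affected link. Some common link lies below $z$ and
  the other summand, and its domain is incomparable with $p$ by (S2). So
  $z>p$, and by \eqref{eq:star} $z$ holds both summands in the other term
  as well. Hence nodes of $X$ split the same sums in $s$ and in $s'$. The
  dual relation depends only on the marked positions and the
  $\query$-links, so it is unchanged too.

  It follows that the common links keep their reach. Since $p$ splits no
  sum above $m$, all the affected links have the same reach $y\ge p$. By
  \eqref{eq:star}, they contribute the entry $(y,m)$ to $P(s)$ iff they
  contribute it to $P(s')$. \qed
\end{proof}

Conversely, marking and splitting can be recovered from the skeleton.

\begin{lemma}
  \label{lem:recover}
  \begin{enumerate}
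  \item Whether $z$ holds both summands of $a$ is determined by the marked
    positions and the entries $(y,m)\in P(s)$ with $y<z$.
  \item The marked positions are determined by the skeleton.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Suppose $z$ holds both summands of $a$, and $(x,m)$ is a $\bang$-link
  with $x\lv z$ and $m<a$. Then $\bar x<z$, so $(\bar x,m)\in P(s)$ and
  $\bar x\lv z$. Conversely, an entry $(y,m)$ with $y\lv z$ comes from a
  link $(x,m)$ with $x\lv z$. So, in testing whether $z$ holds both
  summands, we may replace the $\bang$-links by the entries $(y,m)$ with
  $y<z$. This proves 1.

  If $(x,m)$ and $(x',m')$ clash, then $z=x\vee x'$ holds both summands of
  $m\vee m'$. As we just saw, the two links give entries of $P(s)$ in the
  zone of $z$ and below $z$. Conversely, two entries $(y,m)$ and $(y',m')$,
  with $y,y'$ in one zone and $m\vee m'$ a sum, lie above two links that
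  clash. So, in the definition of a marked position, we may replace the
  $\bang$-links by $P(s)$, and dually the $\query$-links by $C(s)$. \qed
\end{proof}

The next lemma relates the skeleton of a term to those of its immediate
subterms. A projection is the one case, with its dual, in which information
can be lost.

\begin{lemma}
  \label{lem:rules}
  \begin{enumerate}
  \item Let $f=\pi_i(h)$, with domain $X=X_0\times X_1$. Then $G(f)=G(h)$
    and $C(f)=C(h)$. The set $P(f)$ is obtained from $P(h)$ by replacing
    each entry $(X_i,m)$ with $(X,m)$ if $X$ is live, and by deleting these
    entries otherwise.
  \item Let $f=\cotup{h_0,h_1}$, with domain $X=X_0+X_1$. Then
    $G(f)=G(h_0)\cup G(h_1)$ and $C(f)=C(h_0)\cup C(h_1)$. The set $P(h_i)$
    consists of the entries $(y,m)\in P(f)$ with $y\le X_i$ and, if $X_i$
    is live, of the pairs $(X_i,m)$ such that $(X,m)\in P(f)$.
  \end{enumerate}
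  In case 2, the skeleton of $f$ therefore determines those of $h_0$ and
  $h_1$.
\end{lemma}
\begin{proof}
  1. No link of $f$ has its domain in $X_{1-i}$. So no node of $A$ splits
  $X$, and $C(f)=C(h)$ by locality. Moreover, $X$ holds a node only if
  $X_i$ does, so $X$ and $X_i$ split the same sums. A reach equal to $X_i$
  in $h$ thus becomes $X$ in $f$, and the other reaches are unchanged.

  2. The claims on $G$ and $C$ follow from locality. A $\bang$-link $(x,m)$
  of $h_i$ has the same reach in $f$, except that a reach $X_i$ may become
  $X$; and $x\lv X_i$ iff $x\lv X$. It remains to show that, if
  $(X,m)\in P(f)$ and $X_i$ is live, then $h_i$ has a $\bang$-link $(x,m)$
  with $x\lv X_i$. Its reach in $h_i$ will be $X_i$, because $X$ splits no
  sum above $m$.

  Follow a branch of $h_i$, choosing a live summand at each cotuple and the
  factor containing $m$ at each tuple. Suppose that an injection at a sum
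  $a>m$ enters the summand that does not contain $m$. Then $X$ holds this
  summand, by Lemma~\ref{lem:live}. It also holds the other one, through
  the link that gives the entry $(X,m)$. So $X$ splits $a$, a
  contradiction. The branch therefore ends in a link with a live domain and
  a codomain $\ge m$, and this is the required $\bang$-link. \qed
\end{proof}

We say that a term $f : X\to A$ is \emph{marked} if $(X,A)$ is. Observe
that two different terms $p,q : 1\to A$ choose different summands of some
sum. They therefore have links at leaves $m$ and $m'$, respectively, such
that $m\vee m'$ is a sum; and then $q$ has no link at $m$. If $X$ is live,
$P(p_X)$ consists of the pairs $(X,m)$ such that $p$ has a link at $m$, so
it determines $p$.

\begin{lemma}
  \label{lem:unmarked}
  An unmarked term is indefinite.
\end{lemma}
\begin{proof}
  By induction on the term. The terms $\bang$ and $\query$ are indefinite,
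  and projections and injections preserve indefiniteness. By duality it
  remains to consider $f=\cotup{h_0,h_1}$, with $h_i : X_i\to A$
  indefinite. We use Lemma~\ref{lem:indefinite} throughout.

  If both $X_i$ are copointed, so are both $h_i$, and so is $f$. Otherwise,
  say $X_0$ is live. Then $h_0\equiv p_{X_0}$ for a point $p$. Hence $A$ is
  pointed, and $h_1\equiv q_{X_1}$ for a point $q$. If $X_1$ is copointed,
  we may take $q=p$. If $X_1$ is live and $q\ne p$, then
  $\cotup{p_{X_0},q_{X_1}}$ has a clash, so $f$ is marked by
  Proposition~\ref{prop:invariance}, contrary to assumption. Thus
  $f\equiv\cotup{p_{X_0},p_{X_1}}\equiv p_X$. \qed
\end{proof}

\begin{lemma}
  \label{lem:factor}
  Let $f : X\to A$, with $A=A_0+A_1$. If $X$ does not split $A$ and does
  not hold $A_{1-j}$, then $f\equiv\sigma_j(f')$ for some $f'$.
\end{lemma}
\begin{proof}
  Take $j=0$ and use induction on $f$. A copointed arrow $c;\query$ factors
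  through $\sigma_0$. The cases $f=\query$ and $f=\sigma_0(h)$ are
  immediate.

  If $f=\sigma_1(h)$, then $h$ is unmarked, and $X$ is copointed by
  Lemma~\ref{lem:live}. So $f$ is copointed, by Lemmas~\ref{lem:unmarked}
  and~\ref{lem:indefinite}.

  If $f=\cotup{h_0,h_1}$, then a summand $X_i$ holding $A_1$ would make $X$
  hold $A_1$. So both $h_i$ factor through $\sigma_0$, and $f$ does too.

  Let $f=\pi_i(h)$. If $X_i$ does not hold $A_1$, apply the induction
  hypothesis to $h$. Otherwise $X_i$ holds $A_1$ while $X$ does not, so
  $(X_i,A_1)$ is unmarked and $X$ is copointed. Since $X_i$ does not split
  $A$, the position $(X_i,A_0)$ is unmarked as well, and no two
  $\bang$-links in different summands of $A$ clash. Two clashing
  $\query$-links part at a tuple, so they would lie in a single summand. It
  follows that $h$ is unmarked. Then $f$ is indefinite with a copointed
  domain, and so it is copointed. \qed
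\end{proof}

\section{Bouncing}
\label{sec:bouncing}

By Lemma~\ref{lem:rules}, a projection $Y\times Z\to Y$, with $Y$ live and
$Z$ copointed, erases the entries $(Y,m)$. We must show that these entries
can then be changed at will. The intermediate term $h''$ below plays the
part of the bouncer of \cite{CS09}.

\begin{lemma}
  \label{lem:bounce}
  Let $Y$ be live and $Z$ copointed. Suppose that $h,h' : Y\to A$ have the
  same marked positions, and that $P(h)$ and $P(h')$ have the same entries
  $(y,m)$ with $y<Y$. Then there is a term $h'' : Y\to A$ such that
  \[
    \pi_0(h'')\equiv\pi_0(h) : Y\times Z\to A
    \qquad\text{and}\qquad P(h'')=P(h').
  \]
\end{lemma}
\begin{proof}
  By induction on $A$. Proposition~\ref{prop:invariance} allows us to
  replace $h$ and $h'$ by equivalent terms. If $A=1$ then $h\equiv h'$, and
  if $A$ is any other leaf there are no $\bang$-links. In both cases take
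  $h''=h$.

  If $A$ is a product, write $h\equiv\tup{h_0,h_1}$ and
  $h'\equiv\tup{h'_0,h'_1}$. By the dual of Lemma~\ref{lem:rules}, the set
  $P$ of a tuple is the union of those of its components. So the hypotheses
  hold for each pair $h_j,h'_j$, and we take $h''=\tup{h''_0,h''_1}$.

  Let $A$ be a sum. By Lemma~\ref{lem:recover}, $Y$ splits $A$ in $h$ iff
  it does in $h'$. If it does, neither term has an entry $(Y,m)$, and we
  take $h''=h$. If it does not, Lemma~\ref{lem:factor} gives
  $h\equiv\sigma_j(k)$ and $h'\equiv\sigma_{j'}(k')$. By the dual of
  Lemma~\ref{lem:rules}, an injection does not change $P$. So, if $j=j'$,
  the induction hypothesis applies to $k,k'$, and we take
  $h''=\sigma_j(k'')$.

  Suppose finally that $j\ne j'$. The term $\sigma_{j'}(k')$ has no link
  below $(Y,A_j)$. This position is therefore unmarked for $h'$, and so for
  $h$. Hence $k$ is unmarked, and so are $h$ and $h'$. As $Y$ is live, $h$
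  and $h'$ are pointed. As $Y\times Z$ is copointed, $\pi_0(h)$ and
  $\pi_0(h')$ both denote the disconnect. Take $h''=h'$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:skeleton}]
  One direction is Proposition~\ref{prop:invariance}. For the other, let
  $f,g : X\to A$ have the same skeleton. By Lemma~\ref{lem:recover} they
  have the same marked positions and splitting relations. We use induction
  on $|X|+|A|$.

  Suppose first that $f$ and $g$ are unmarked, and hence indefinite. If $X$
  is live, then $f\equiv p_X$ and $g\equiv q_X$, and $P(f)=P(g)$ gives
  $p=q$. The case where $A$ is live is dual. If neither is live, both terms
  denote the disconnect.

  Now suppose that they are marked. If $X$ is a sum, replace $f$ and $g$ by
  equivalent cotuples. Corresponding components have equal skeletons by
  Lemma~\ref{lem:rules}, so the induction hypothesis applies. The case
  where $A$ is a product is dual. If $f$ is a generator, so is $g$, and
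  $G(f)=G(g)$ gives $f=g$. Up to symmetry and duality, the remaining case
  is $f=\pi_0(h)$, with $X=X_0\times X_1$.

  In $f$, the position $(X_0,A)$ is marked and $A$ does not split $X$. The
  same is then true in $g$, where consequently $A$ holds $X_0$ and does not
  hold $X_1$. By the dual of Lemma~\ref{lem:factor}, $g\equiv\pi_0(h')$ for
  some $h'$. The terms $h$ and $h'$ have the same marked positions. By
  Lemma~\ref{lem:rules} they have the same skeleton, except possibly for
  entries $(X_0,m)$ of $P$. These entries agree too, unless $X_0$ is live
  and $X$ is not. Outside this case, $h\equiv h'$ by induction, and we are
  done.

  In the exceptional case $X_1$ is copointed. Lemma~\ref{lem:bounce} gives
  a term $h''$ with $\pi_0(h'')\equiv f$ and $P(h'')=P(h')$. By
  Proposition~\ref{prop:invariance} and Lemma~\ref{lem:rules},
  \[
    G(h'')=G(f)=G(g)=G(h'),\qquad C(h'')=C(f)=C(g)=C(h').
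  \]
  So $h''\equiv h'$ by induction, and
  $f\equiv\pi_0(h'')\equiv\pi_0(h')\equiv g$. \qed
\end{proof}

\section{The decision procedure}
\label{sec:dp}

We work on a random access machine with words of logarithmic length. We use
the theorem of Harel and Tarjan \cite{HT84} that, after linear
preprocessing of a rooted tree, joins can be found in constant time. We
apply it to $X$, to $A$ and to the syntax tree of the term.

\para{The procedure.}
We describe the computation of $P(s)$; that of $C(s)$ is dual. The aim is
to inspect only $O(|s|)$ positions. Preliminary traversals give each
subterm its position, and give each node of $X$ and $A$ its depth, its
preorder number and its zone, if it has one.

Let $a=a_0+a_1$ be a sum in $A$. A \emph{$\sigma$-node at $a$}, of
\emph{direction} $j$, is a subterm $\sigma_j(v)$ with codomain $a$. Every
subterm with codomain $\le a_j$ lies inside exactly one of these. No branch
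meets two $\sigma$-nodes at $a$, so any two of them part at a cotuple, and
their domains are incomparable. Let $T_a$ be the tree formed by these
domains and all their joins, ordered as in $X$. Its leaves correspond to
the $\sigma$-nodes at $a$. Since each node of $T_a$ is above a leaf, we
have:
\begin{enumerate}
\item[(T1)] If $z\in T_a$, and a link with domain $\le z$ lies inside a
  $\sigma$-node at $a$ with domain $w$, then $w\le z$.
\end{enumerate}
Call two $\sigma$-nodes at $a$ \emph{opposed} if their directions differ
and their domains lie in one zone.
\begin{enumerate}
\item[(T2)] Clashing links $(x,m)$ and $(x',m')$ lie inside opposed
  $\sigma$-nodes at $m\vee m'$, whose domains have join $x\vee x'$.
  Conversely, two opposed nodes contain between them a generator link or a
  clash.
\end{enumerate}
For the first part, the two branches pass through $\sigma$-nodes at
$m\vee m'$ of different directions. Their domains are incomparable
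ancestors of $x$ and $x'$, so they lie on the path from $x$ to $x'$. The
second part follows from Lemma~\ref{lem:live}. The dual notions are called
\emph{$\pi$-nodes}.

\step{Step 1: partners.}
Let $u$ be a $\sigma$-node at $a$, with domain $w$. If some node is opposed
to $u$, choose one whose domain $w'$ makes $w\vee w'$ as low as possible.
Call it the \emph{partner} of $u$, and put $c(u)=w\vee w'$. Two passes over
$T_a$ suffice. Going up, store at each $z$, for each direction, one
$\sigma$-node with domain $\lv z$, if there is one. Going down, pass to
each leaf $w$ the lowest $z$ such that $w\lv z$ and both directions are
stored at $z$. Do the dual for the $\pi$-nodes.

\step{Step 2: marked subterms.}
Flag every generator link, and every subterm at which a $\sigma$-node or a
$\pi$-node parts from its partner. Then flag every subterm that contains a
flagged one. We claim that a subterm is flagged iff it is marked.

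A flagged subterm is marked by (T2). Conversely, suppose that $v$ contains
a clash, say of $\bang$-links. By (T2) and (S1), it contains opposed nodes
$u$ and $u'$. The partner of $u$ has the same codomain as $u$, and its
domain is below the join of the domains of $u$ and $u'$. By (S1) it also
lies inside $v$, so $v$ is flagged.

\step{Step 3: marked positions.}
Let $u=\sigma_j(v)$ be a $\sigma$-node at $a$, with domain $w$. If $v$ is
marked, put $\zeta(u)=w$. Otherwise, let $\zeta(u)$ be a deepest node among
the $c(u_1)$, where $u_1$ ranges over the $\sigma$-nodes inside $v$ that
have a partner. If there are none, $\zeta(u)$ is undefined. One upward pass
over $s$ computes all these values.

If $v$ is unmarked, the partner of each such $u_1$ lies outside $v$. It
therefore lies inside another $\sigma$-node at $a$, with domain $w'$ say,
and $c(u_1)=w\vee w'$. So all the $c(u_1)$ are ancestors of $w$ in $T_a$,
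and $\zeta(u)$ is the lowest of them. We claim that, for $z\in T_a$,
\begin{equation}
  \label{eq:zeta}
  (z,a_j)\text{ is marked}\quad\text{iff}\quad
  \zeta(u)\le z\text{ for some $\sigma$-node $u$ at $a$ of direction $j$.}
\end{equation}
From right to left, $(\zeta(u),a_j)$ is marked, by (T2) if $v$ is unmarked.
Conversely, take a generator link or a clash below $(z,a_j)$. If it lies
inside a single $\sigma$-node $u$ at $a$, then $\zeta(u)$ is the domain of
$u$, which is below $z$ by (T1). Otherwise we have two links inside
different $\sigma$-nodes at $a$. They part at a cotuple, so they are
$\bang$-links $(x,m)$ and $(x',m')$, with $m\vee m'\le a_j$. Let $u$ be the
$\sigma$-node at $a$ that contains the first. By (T2), $u$ properly
contains a $\sigma$-node $u_1$ with $c(u_1)\le x\vee x'\le z$. Whichever
clause defines $\zeta(u)$, we get $\zeta(u)\le z$.

\step{Step 4: splitting.}
By \eqref{eq:zeta}, (T1) and Lemma~\ref{lem:live}, a node $z\in T_a$ holds
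$a_j$ iff some $\sigma$-node $u$ at $a$, of direction $j$, has
$\zeta(u)\le z$ or has its domain $\lv z$. An upward pass over $T_a$ finds
these nodes, and with them the nodes of $T_a$ that lie above a node of
$T_a$ holding both summands. A downward pass gives each $\sigma$-node $u$
the lowest node $\beta(u)$ of this last kind above its domain, if there is
one. We claim that, for every link $(x,m)$ inside $u$,
\begin{equation}
  \label{eq:beta}
  \text{an ancestor $y$ of $x$ splits $a$}\quad\text{iff}\quad
  \beta(u)\text{ is defined and }\beta(u)\le y.
\end{equation}

From right to left this is clear. Conversely, let $z\le y$ hold both
summands of $a$. The links responsible lie inside at least two
$\sigma$-nodes at $a$. The domains of these nodes are comparable with $z$
and pairwise incomparable, so they are all strictly below $z$. Let
$z^\circ\in T_a$ be their join. It lies above the domains of the
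responsible links, so it holds both summands too. Let $w$ be the domain of
$u$. The node $y$ is comparable with $w$ and lies above two leaves of
$T_a$, so $w\le y$. Hence $\beta(u)\le w\vee z^\circ\le y$.

\step{Step 5: reaches.}
The sums above $m$ are exactly the codomains of the $\sigma$-nodes on the
branch of a $\bang$-link $(x,m)$. A downward pass over $s$ finds the
deepest of the nodes $\beta(u)$ along each branch. By \eqref{eq:beta}, this
is the lowest ancestor of $x$ that splits a sum above $m$, and $\bar x$ is
its child on the side of $x$. If no $\beta(u)$ is defined, $\bar x$ is the
root. Output $(\bar x,m)$ if $x$ and $\bar x$ lie in one zone.

\para{Complexity.}
The trees $T_a$ have at most $2|s|$ nodes altogether. One radix sort lists
the leaves of all of them in preorder. The inner nodes of $T_a$ are the
joins of consecutive leaves, and the tree is assembled from these by a scan
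with a stack. Each step then makes a bounded number of passes over $s$ or
over these trees and their duals, with constant work at each node. Finally,
we radix sort the entries of the two skeletons, remove repetitions, and
compare. With Theorem~\ref{thm:skeleton}, this proves:

\begin{theorem}
  \label{thm:linear}
  For any category $\A$, the equality of cut-free terms $s,t : X\to A$ in
  $\SP(\A)$ is decidable in time $O(|s|+|t|+|X|+|A|)$, together with at
  most $\min(|s|,|t|)$ equality tests between arrows of $\A$ that occur in
  $s$ and $t$.
\end{theorem}

For the parallel complexity, let types and terms be written as fully
parenthesized strings. We use two known results. First, evaluating Boolean
sentences is in \ALOG, and is complete for this class under
$\mathrm{AC}^0$ reductions, already for sentences built from $\wedge$,
$\vee$ and constants \cite{buss}. Second, first-order logic with counting
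defines uniform $\mathrm{TC}^0$, which is contained in \ALOG{} \cite{BIS}.

\begin{theorem}
  \label{thm:alog}
  Let $\A$ be empty, or discrete with objects named by strings. The
  equality of cut-free terms in $\SP(\A)$ is \ALOG-complete under
  $\mathrm{AC}^0$ reductions.
\end{theorem}
\begin{proof}
  Whether a node is live is the value of a Boolean sentence, read off its
  subtree. The ancestor relation in a parenthesized string is definable by
  counting parentheses. A node $x$ is the domain of a subterm $v$ iff the
  address of $x$ in $X$ is the word of choices made at the cotuples and
  projections on the way to $v$. The $k$-th letter of either word is
  definable by counting ancestors. Codomains are dual. So the links and the
  zones are definable, in first-order logic with counting, from the input
  and the set of live nodes. Definition~\ref{def:main} is first-order in
  these data, and so is the equality of skeletons. A bounded number of
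  layers of \ALOG{} computations is again in \ALOG.

  For hardness, turn a monotone sentence into a type $A$ by reading
  $\wedge$, $\vee$, true and false as $\times$, $+$, $1$ and $0$. The
  sentence is true iff $A$ is pointed. Consider
  $\pi_0(\query),\pi_1(\query) : 0\times 0\to A$. If $A$ is pointed, both
  skeletons are empty. Otherwise each consists of the single link of its
  term, and the two differ. \qed
\end{proof}

\section{Terms with cuts}
\label{sec:cuts}

We now allow identities and cuts. Each carries its type, which is counted
in the size of the term. Let $n=|s|+|t|+|X|+|A|$, and count a composition
or a comparison of arrows of $\A$ as one step.

\begin{theorem}
  \label{thm:cuts}
  The equality of arbitrary terms $s,t : X\to A$ in $\SP(\A)$ is decidable
  in $O(n\cdot\min(|X|,|A|))$ steps.
\end{theorem}
\begin{proof}
  We compute links by relational composition, as is usual for additive nets
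  \cite{HJ99,H11}. Call a cut-free term \emph{atomic} if each of its links
  joins two leaves.

  Let $f : X\to Y$ and $g : Y\to A$ be atomic. Then $f;g$ is equivalent to
  an atomic term whose links correspond bijectively to the pairs of links
  $(\ell,y)$ of $f$ and $(y,m)$ of $g$, such a pair giving the link
  $(\ell,m)$. This follows by induction on $|f|+|g|$. If $f$ is a
  projection or a cotuple, or $g$ is an injection or a tuple, move the cut
  inside. Otherwise, if $Y$ is a product, then $f=\tup{f_0,f_1}$ and
  $g=\pi_i(g')$, and we pass to $f_i;g'$. The case of a sum is dual. If $Y$
  is a leaf, $f$ and $g$ are single links, and their composite is $\bang$,
  $\query$ or a generator.

  Build a directed graph of size $O(n)$ from $s$. For each inner node $x$
  of $X$, of $A$ or of the type of a cut, take two vertices $x^\uparrow$
  and $x^\downarrow$. For a leaf $x$, take one vertex
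  $x=x^\uparrow=x^\downarrow$. If $x$ has parent $p$, add an edge
  $x^\uparrow\to p^\uparrow$ when $p$ is a sum or $x$ is its left factor.
  Add an edge $p^\downarrow\to x^\downarrow$ when $p$ is a product or $x$
  is its left summand. A leaf of $s$ with domain $x$ and codomain $a$
  contributes an edge $x^\uparrow\to a$ if it is $\bang$, an edge
  $x\to a^\downarrow$ if it is $\query$, and a labelled edge $x\to a$ if it
  is a generator. An identity contributes an edge from each leaf of $x$ to
  the matching leaf of $a$.

  Then $s$ is equivalent to an atomic term whose links correspond
  bijectively to the paths from leaves of $X$ to leaves of $A$, a generator
  link carrying the composite of the labels on its path. This is an
  induction on $s$. We expand $\bang$ by cotuples and $\pi_0$, we expand
  $\query$ dually, and we expand identities down to the leaves. The four
  rules take unions of links, and cuts were treated above. One search from
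  each leaf of $X$, or one backward search from each leaf of $A$, finds all
  the links in $O(n\cdot\min(|X|,|A|))$ steps.

  The skeleton is now obtained by filling tables indexed by positions. Let
  $E(z,b)$ say that some $\bang$-link $(x,m)$ has $x\lv z$ and $m\le b$.
  This is determined in constant time from the entries in which $z$ or $b$
  is replaced by a child. A position $(z,b)$ is marked iff it carries a
  generator link, or one of these smaller positions is marked, or $b$ is a
  sum $b_0+b_1$ with $E(z,b_0)$ and $E(z,b_1)$, or the dual condition
  holds. Holding, splitting, and splitting some sum above $b$ are tabulated
  in the same way. Finally, for a leaf $m$, we have $(y,m)\in P$ iff
  $E(y,m)$ holds, $y$ splits no sum above $m$, and $y$ is the root or its
  parent splits such a sum. The set $C$ is dual. This takes
  $O(|X|\cdot|A|)$ steps. Do the same for $t$ and apply
  Theorem~\ref{thm:skeleton}. \qed
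\end{proof}

In this generality, Theorem~\ref{thm:linear} does not extend to cuts.

\begin{proposition}
  A deterministic procedure that is correct for every $\A$, and that learns
  about arrows of $\A$ only by composing and comparing them, needs
  $\Omega(n^2)$ steps on terms with cuts.
\end{proposition}
\begin{proof}
  Take three objects $x,y,z$, with arrows $k_1,\dots,k_r : x\to y$,
  $l_1,\dots,l_r : y\to z$ and $w,w' : x\to z$. Any assignment of $w$ or
  $w'$ to the composites $k_i;l_j$ defines a category. The terms
  $\cotup{\eta(k_i)}_{i\le r};\tup{\eta(l_j)}_{j\le r}$ and
  $\cotup{\mathit{id}}_{i\le r};\eta(w);\tup{\mathit{id}}_{j\le r}$ have
  size $O(r)$. They are equivalent iff every composite is $w$. When this is
  so, the procedure must form all $r^2$ composites. \qed
\end{proof}

Over a discrete base and without units, cuts are easy. The sets $P$ and $C$
are then empty, so an arrow is determined by its $0/1$ matrix of path
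counts. This matrix can be applied to a random vector modulo $2$ in linear
time, and Freivalds' test \cite{freivalds} decides equality with bounded
error. With units, Example~\ref{ex:kappa} allows us to take the conjunction
of two such matrices, entry by entry.

\begin{theorem}
  From a graph with $m$ edges and no isolated vertices one can construct,
  in time $O(m\log m)$, two parallel terms of $\SP(\emptyset)$, with a
  bounded number of cuts, that are equivalent iff the graph has no
  triangle.
\end{theorem}
\begin{proof}
  Pad the vertex set to $V=\{0,1\}^h$, with $|V|=O(m)$. Indexed sums and
  products are bracketed as balanced trees. Put $Y_0=2$ and
  $Y_{r+1}=(Y_r\times Y_r)+1$. For $S\subseteq\{0,1\}^r$, define a point
  $p_S$ of $Y_r$ as follows. If $r=0$, it is $\true$ when $S\ne\emptyset$
  and $\ff$ otherwise. If $r>0$, it is $\sigma_1(\bang)$ when
  $S=\emptyset$, and $\sigma_0\tup{p_{S_0},p_{S_1}}$ otherwise, where
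  $S_b=\{w\mid bw\in S\}$. For $w\in\{0,1\}^r$, define $q_w : Y_r\to 2$ by
  $q_\varepsilon=\mathit{id}$ and $q_{bw}=\cotup{\pi_b(q_w),\ff}$. By
  induction on $r$, the composite $p_S;q_w$ is $\true$ if $w\in S$ and
  $\ff$ otherwise. For $r=h$, these terms have sizes $O(1+h|S|)$ and
  $O(h)$.

  Let $U=\sum_{u\in V}1$ and $Q=\prod_{w\in V}2$, and let $N(u)$ be the set
  of neighbours of $u$. The term
  \[
    M=\cotup{p_{N(u)}}_{u\in V};\tup{q_w}_{w\in V} : U\to Q
  \]
  has size $O(m\log m)$, and its components form the adjacency matrix. Let
  $F : U\to Q$ be the tuple of constants $\ff$. Let
  $\iota_j : Q\to\prod_{w\in V}(2+2)$ apply $\sigma_j$ in every factor.

  Let $X$ be a sum of copies of $K$, one for each ordered pair $(u,u')$ of
  adjacent vertices. Writing $u$ also for the corresponding point of $U$,
  let $R : X\to U+(U+U)$ have the components
  $\pi_0\cotup{\sigma_0(u),\pi_0\cotup{\sigma_1\sigma_0(u),
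  \sigma_1\sigma_1(u')}}$. Put
  \[
    s=R;\cotup{M;\iota_0,\ \cotup{F;\iota_1,\ M;\iota_1}},\qquad
    t=R;\cotup{F;\iota_0,\ \cotup{F;\iota_1,\ M;\iota_1}}.
  \]
  Both terms have size $O(m\log m)$. At the summand $(u,u')$ and the factor
  $w$, their components are $\kappa(d,e)$ and $\kappa(\ff,e)$, where $d$
  says whether $w\in N(u)$ and $e$ says whether $w\in N(u')$. By
  Example~\ref{ex:kappa}, these differ iff $u,u',w$ form a triangle. Two
  arrows from a sum to a product are equal iff all their components are.
  \qed
\end{proof}

A procedure running in time $n^{1+o(1)}$ on terms of $\SP(\emptyset)$ with
cuts would thus detect triangles in time $m^{1+o(1)}$, and we know of no
algorithm that does so. This is a reduction, not an unconditional lower
bound. The exact exponent of the word problem with cuts for
$\SP(\emptyset)$, between $1$ and $2$, is left open.

\end{document}
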